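\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\am}{\alpha_{\min}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title[Cascades on smooth curves and submanifolds]{Fourier dimension of Mandelbrot cascades on smooth curves and submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Fourier dimension of a Mandelbrot cascade on any curve of finite type in $\R^d$, $d\ge2$. It is twice the infimum, over the curve, of the pointwise dimension divided by the type. The weights may be dependent and need only satisfy the Kahane--Peyri\`ere condition. We also find the Fourier dimension on surfaces in $\R^3$ with nonvanishing Gaussian curvature and on curved graphs of every dimension. On hypersurfaces of dimension three or more, the answer depends on the parametrization.
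\end{abstract}

\maketitle

\section{Introduction}

Let $\eta$ be a finite Borel measure on $\R^d$ and write $e(t)=\exp(-2\pi it)$. The Fourier transform and the \emph{Fourier dimension} of $\eta$ are
\[
\widehat\eta(\xi)=\int e(x\cdot\xi)\,d\eta(x),\qquad
\dim_F\eta=\sup\bigl\{0\le s\le d:\ |\widehat\eta(\xi)|=O(|\xi|^{-s/2})\bigr\}.
\]
The lower pointwise dimension is $\dim(\eta,x)=\liminf_{r\to0}\log\eta(B(x,r))/\log r$. It equals $\infty$ outside $\spt\eta$.

The question of Fourier decay for multiplicative cascades goes back to Mandelbrot and Kahane. For a cascade $\nu$ on a cube, it was answered by Chen, Han, Qiu and Wang \cite{CHQW} and by Chen, Li and Suomala \cite{CLS}: $\dim_F\nu$ is the smaller of $2$ and the correlation dimension. Curvature changes the answer. Ryou and Suomala \cite{RS} proved that the image $\mu$ of a cascade $\nu$ on $[0,1]$ under a planar $C^2$ curve with nonvanishing curvature satisfies
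\begin{equation}\label{eq:RS}
\dim_F\mu=\am=\inf_t\dim(\nu,t)
\end{equation}
almost surely on non-extinction, if the weights have finite moments of all orders. For dyadic cascades with independent and identically distributed weights, the moment assumption was removed by Cai, Cheng, Fang, Li, Qu and Xiao \cite{CCFLQX} on the circle, and by Cai, Fang and Qu \cite{CFQ} on planar curves with nonvanishing curvature. Flat points and dependent weights are explicitly left aside in \cite{CFQ}. For Gaussian multiplicative chaos, Orsoni and Verreault \cite{OV} proved the analogue of \eqref{eq:RS} on uniformly convex closed hypersurfaces.

Here we remove the planarity, curvature and moment assumptions together. The cascade $\nu$ is $b$-adic and is generated by any random vector $W=(W_i)$ with non-negative coordinates of mean one. We assume only the Kahane--Peyri\`ere condition \eqref{eq:KP}, which says that $\nu$ is not almost surely zero. The \emph{type} $m(t)$ of a curve $\gamma\colon[0,1]\to\R^d$ at $t$ is the least $m$ such that $\gamma'(t),\dots,\gamma^{(m)}(t)$ span $\R^d$, and $m(t)=\infty$ if there is no such $m$. Thus $m(t)\ge d$, and the curves in \eqref{eq:RS} have $d=2$ and $m\equiv2$.

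\begin{theorem}\label{thm:curves}
Let $d\ge2$, let $\gamma\colon[0,1]\to\R^d$, and put $\mu=\nu\circ\gamma^{-1}$. Suppose that $\gamma$ is $C^\infty$, or that $\gamma$ is $C^M$ and $m(t)\le M$ for all $t$. Then, almost surely on non-extinction,
\begin{equation}\label{eq:main}
\dim_F\mu=\inf_{t\in\spt\nu}\frac{2\dim(\nu,t)}{m(t)}\,,
\end{equation}
provided that none of the quotients has the form $\infty/\infty$.
\end{theorem}

Cusps and self-intersections are allowed. The proviso is void for curves of finite type, which include all real-analytic curves not contained in a hyperplane. For the moment curve $(t,t^2,\dots,t^d)$, and whenever $m\equiv d$, the theorem gives $\dim_F\mu=2\am/d$. If $\gamma$ has finite type and all $W_i$ have the law of one variable $V$, then \eqref{eq:main} becomes
\begin{equation}\label{eq:explicit}
\dim_F\mu=\min\left\{\frac{2\am}{d},\ \frac{2(1-\E\log_bV)}{\max_tm(t)}\right\}.
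\end{equation}
For example, a lognormal cascade with $\E\log_bV=-v\in(-1,0)$ has Fourier dimension $\min\{(1-\sqrt v)^2,2(1+v)/m\}$ on the curve $(t,t^m)$. For $m\ge3$ and small $v$, this exceeds the value $2/m$ obtained from Lebesgue measure, because the cascade puts little mass near any fixed point. This mechanism underlies a conjecture in \cite{OV} on Gaussian chaos in convex bodies with flat boundary points.

Our second result concerns cascades on $[0,1]^k$.

\begin{theorem}\label{thm:surfaces}
Let $2\le k<d$, let $\Phi\colon[0,1]^k\to\R^d$ be a $C^{k+1}$ embedding, and put $\mu=\nu\circ\Phi^{-1}$. Suppose that the second fundamental form has rank at least two at every point and in every normal direction. Then, almost surely on non-extinction,
\[
\min\{2,\am\}\le\dim_F\mu\le\am .
\]
In particular, $\dim_F\mu=\am$ if $k=2$. Both bounds are attained for every $k$:
\begin{enumerate}
\item[(i)] If $\Phi(x)=(x,F(x))$, then $\dim_F\mu=\min\{2,\am\}$.
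\item[(ii)] Every point of a smooth hypersurface with nonvanishing Gaussian curvature has a neighbourhood with a parametrization $\Phi$ for which $\dim_F\mu=\am$ for every $W$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:general} is a more precise statement. It also gives the best possible lower bound in terms of the maximal type for arbitrary submanifolds of finite type.

As in \cite{SS,CLS,RS}, we apply a concentration inequality to the increments of the cascade martingale. The main new step is to apply it a second time, to the conditional variances. This bounds $\int f\,d\nu$, up to logarithms, by a deterministic norm of $f$. What remains is to estimate oscillatory integrals against Lebesgue measure.

Section \ref{sec:prel} contains the definitions and the probabilistic tools. The two inequalities in Theorem \ref{thm:curves} are proved in Sections \ref{sec:lower} and \ref{sec:upper}. Submanifolds are treated in Section \ref{sec:sub}.

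\section{Preliminaries}\label{sec:prel}

\subsection{Notation and the model}

Fix integers $b\ge2$ and $k\ge1$. Logarithms are to base $b$. Let $\Q_n$ be the family of half-open $b$-adic subcubes of $[0,1)^k$ of side $b^{-n}$, and let $\Q=\bigcup_{n\ge0}\Q_n$. A cube $Q\in\Q$ has side length $\ell(Q)$ and children $Q_i$, $i\in\Lambda=\{0,\dots,b-1\}^k$. The homothety that maps $[0,1)^k$ onto $Q$ is denoted by $T_Q$. We write $X\lesssim Y$ for $X=O(Y)$, and $X\sim Y$ if $X\lesssim Y\lesssim X$.

Our standing assumption on $W=(W_i)_{i\in\Lambda}$ is
\begin{equation}\label{eq:KP}
W_i\ge0,\qquad \E W_i=1,\qquad \sum_{i\in\Lambda}\E(W_i\log W_i)<kb^k .
\end{equation}
Take independent copies $W(Q)$, $Q\in\Q$, of $W$, and put
\[
w([0,1)^k)=1,\qquad w(Q_i)=b^{-k}w(Q)W_i(Q).
\]
Let $\nu_n$ be the measure that spreads the mass $w(Q)$ uniformly over each $Q\in\Q_n$. These measures form a martingale for the filtration $\F_n=\sigma(W(Q):\ell(Q)>b^{-n})$, and $\nu$ is their almost sure weak limit. We write $\nu_n(f)=\int f\,d\nu_n$ and $Z=\nu([0,1]^k)$. \emph{Non-extinction} is the event $Z>0$. Define
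\[
\tau(q)=kq-\log\sum_{i\in\Lambda}\E W_i^q\in[-\infty,\infty),\qquad \am=\sup_{q\ge1}\frac{\tau(q)}q,
\]
with the convention $0^0=0$. By Jensen's inequality, $0\le\am\le k$.

We use two classical facts from \cite{KP}. For dependent weights, see \cite{Lyons} and \cite{DL,Liu}, respectively.
\begin{enumerate}
\item[(F1)] Under \eqref{eq:KP}, $\E Z=1$.
\item[(F2)] If $q>1$ and $\tau(q)>0$, then $\nu_n(1)$ is bounded in $L^q$. In particular, $\E Z^q<\infty$.
\end{enumerate}
By (F1), $\E\nu$ is Lebesgue measure, so any fixed Lebesgue null set is almost surely $\nu$-null. If $\nu^Q$ is the copy of $\nu$ built from the weights inside $Q$, and $Z_Q$ is its total mass, then
\begin{equation}\label{eq:branch}
\nu|_Q=w(Q)\,\nu^Q\circ T_Q^{-1},\qquad \nu(Q)=w(Q)Z_Q .
\end{equation}
L\'evy's zero--one law gives a third fact.
\begin{enumerate}
\item[(F3)] If $\PP(G\mid\F_n)\ge p>0$ on $\{\nu_n\neq0\}$ for every $n$, then $G$ holds almost surely on the event that all $\nu_n$ are nonzero.
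\end{enumerate}
Taking $G=\{Z>0\}$ shows that this last event agrees almost surely with non-extinction.

\subsection{Pointwise dimensions of the cascade}

The next lemma is well known under moment assumptions. For dyadic cascades with i.i.d.\ weights, it is proved in \cite{CCFLQX} without them. We obtain the general case by the embedded Galton--Watson argument familiar from branching random walks \cite{Biggins}.

\begin{lemma}\label{lem:amin}
Almost surely on non-extinction, $\inf_x\dim(\nu,x)=\am$.
\end{lemma}

\begin{proof}
If $0<\alpha<\am$, choose $q>1$ with $\tau(q)>\alpha q$. By (F2),
\[
\E\sum_{Q\in\Q}\bigl(\ell(Q)^{-\alpha}\nu(Q)\bigr)^q=\E Z^q\sum_{n\ge0}b^{n(\alpha q-\tau(q))}<\infty .
\]
So, almost surely, $\dim(\nu,x)\ge\alpha$ for all $x$.

Now let $\alpha>\am$. For $q\ge1$ we have $\alpha q-\tau(q)\ge\alpha-\am$. On $[0,1]$ the function $\tau$ is concave, with $\tau(1)=0$ and, by \eqref{eq:KP}, $\tau'(1-)>0$. Hence $\alpha q-\tau(q)\ge\min\{\alpha,\tau'(1-)\}$ there. Put $c=\sum_i\PP(W_i>0)$, and let $X_1,X_2,\dots$ be independent with law $c^{-1}\sum_i\PP(W_i>0,\ \alpha-k+\log W_i\in\cdot\,)$. Then
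\[
\E\,\#\{Q\in\Q_N:w(Q)\ge b^{-N\alpha}\}=c^N\,\PP(X_1+\dots+X_N\ge0).
\]
Cram\'er's theorem \cite[Corollary 2.2.19]{DZ} states, without moment assumptions, that the $N$th root of this probability tends to $\inf_{q\ge0}\E b^{qX_1}$. The $N$th root of the expectation thus tends to $\inf_{q\ge0}b^{\alpha q-\tau(q)}>1$. Fix $N$ for which the expectation exceeds $1$.

Call the unit cube good, and call $Q\in\Q_{(j+1)N}$ good if its ancestor $Q'\in\Q_{jN}$ is good and $w(Q)\ge b^{-N\alpha}w(Q')$. The good cubes form a supercritical Galton--Watson tree, and $Z>0$ almost surely when it is infinite. Let $G_Q$ be the event that the corresponding tree for $\nu^Q$ is infinite and $Z_Q\ge c_0$. For small $c_0>0$, this event has positive probability, the same for all $Q$.

By L\'evy's zero--one law, an infinite tree almost surely contains a cube $Q$, other than its root, for which $G_Q$ holds. Applying this to $\nu^Q$ and iterating, we find a strictly decreasing sequence of good cubes with $\nu(Q)\ge c_0\ell(Q)^\alpha$. At their limit point $x$ we have $\dim(\nu,x)\le\alpha$. Such a point therefore exists with positive probability. By \eqref{eq:branch} and (F3), it exists almost surely on non-extinction.
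\end{proof}

\begin{lemma}\label{lem:fixed}
Let $k=1$ and suppose that every $W_i$ has the law of $V$. For each fixed $t\in[0,1]$, almost surely $\dim(\nu,t)=1-\E\log V\in[1,\infty]$.
\end{lemma}

\begin{proof}
Put $a_0=1-\E\log V$ and let $a<a_0$. Since $p^{-1}\log\E V^p\to\E\log V$ as $p\downarrow0$, there is $p\in(0,1)$ with $r:=b^{p(a-1)}\E V^p<1$. As $\E Z^p\le1$, Markov's inequality gives $\PP(\nu(Q)>b^{-na})\le r^n$ for $Q\in\Q_n$. The Borel--Cantelli lemma, applied to the intervals meeting $B(t,b^{-n})$, yields $\dim(\nu,t)\ge a$.

If $a_0<\infty$, then $V$ and $Z$ are almost surely positive. Choose $Q^n\in\Q_n$ with $t\in\overline{Q^n}$. By \eqref{eq:branch} and the law of large numbers, $-n^{-1}\log\nu(Q^n)\to a_0$ in probability, hence almost surely along a subsequence. Thus $\dim(\nu,t)\le a_0$.
\end{proof}

\subsection{Concentration for general test functions}

We start with one step of the martingale. The idea of capping the masses and paying for the cap with a single $q$th moment is also used in \cite{CCFLQX,CFQ}.

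\begin{lemma}\label{lem:step}
Let $q>1$ satisfy $\tau(q)\ge0$. Let $h>0$, $\lambda\ge1$, and let $g$ be a deterministic complex function that is constant on each cube of $\Q_{n+1}$. Outside an event of probability at most $4\exp(-\lambda)$, the conditions
\begin{equation}\label{eq:cap}
\sum_{Q\in\Q_n}w(Q)^q\le h^q,\qquad \max_{Q\in\Q_{n+1}}w(Q)\le h
\end{equation}
imply
\[
|\nu_{n+1}(g)-\nu_n(g)|\le C\lambda\Bigl(\sqrt{h\,\nu_n(|g|^2)}+h\|g\|_\infty\Bigr),
\]
where $C=C(b,k)$.
\end{lemma}

\begin{proof}
For $Q\in\Q_n$, let $Y_Q=\sum_iw(Q_i)\mathbf 1_{\{w(Q_i)\le h\}}\,g(Q_i)$. Under \eqref{eq:cap}, $\nu_{n+1}(g)=\sum_QY_Q$. Given $\F_n$, the $Y_Q$ are independent and bounded by $b^kh\|g\|_\infty$. By the Cauchy--Schwarz inequality and $\E W_i=1$,
\[
\sum_Q\E(|Y_Q|^2\mid\F_n)\le b^kh\sum_{Q,i}b^{-k}w(Q)|g(Q_i)|^2=b^kh\,\nu_n(|g|^2).
\]
Since $x\mathbf 1_{\{x>h\}}\le h^{1-q}x^q$, the first condition in \eqref{eq:cap} gives
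\[
\Bigl|\nu_n(g)-\sum_Q\E(Y_Q\mid\F_n)\Bigr|\le\|g\|_\infty h^{1-q}b^{-\tau(q)}\sum_Qw(Q)^q\le h\|g\|_\infty .
\]
By Bernstein's inequality, a sum of independent centred real variables, bounded by $H$ and of total variance at most $v$, exceeds $\sqrt{2v\lambda}+H\lambda$ in modulus with probability at most $2\exp(-\lambda)$. Apply this, given $\F_n$, to the real and imaginary parts of $Y_Q-\E(Y_Q\mid\F_n)$.
\end{proof}

Let $\langle f\rangle_Q$ be the Lebesgue average of $f$ over $Q$, and let $E_nf=\sum_{Q\in\Q_n}\langle f\rangle_Q\mathbf 1_Q$. For $\alpha>0$, define
\[
N_\alpha(f)=\sup_{0\le l\le n}\ \max_{P\in\Q_l}\Bigl(b^{-\alpha(l+n)}\bigl\langle|E_nf|^2\bigr\rangle_P\Bigr)^{1/2},
\]
where the supremum is over both $l$ and $n$. This is a norm on $L^\infty$, and $N_\alpha(f)\le\|f\|_\infty$. If $|f|\le1$, then the averages are at most $1$, and so
\begin{equation}\label{eq:interp}
N_\alpha(f)\le N_\beta(f)^{\alpha/\beta}\qquad(0<\alpha\le\beta).
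\end{equation}
Given $\Phi\colon[0,1]^k\to\R^d$, we write $\mu=\nu\circ\Phi^{-1}$ and $f_\xi=e(\xi\cdot\Phi)$, so that $\widehat\mu(\xi)=\int f_\xi\,d\nu$.

\begin{proposition}\label{prop:transfer}
Let $0<\alpha<\am$, $A\ge1$ and $R\ge b$, and let $\Phi$ be $A$-Lipschitz. With probability $1-O((\log R)^{-3})$,
\[
|\widehat\mu(\xi)|\lesssim(\log R)^7\bigl(N_\alpha(f_\xi)+R^{-A}\bigr)\qquad\text{for all }|\xi|\le R .
\]
The implicit constants depend only on $b,k,d,\alpha,A$ and the law of $W$.
\end{proposition}

\begin{proof}
Choose $q>1$ with $\tau(q)>\alpha q$. Put $L=\lceil C_1\log R\rceil$, $K=L^3$ and $h_n=Kb^{-\alpha n}$, where $C_1$ is a large constant. Let $\Omega$ be the event that
\[
\sum_{Q\in\Q_n}w(Q)^q\le h_n^q\quad\text{and}\quad\nu_n(1)\le K\qquad\text{for all }n\ge0 .
\]
The sum has mean $b^{-n\tau(q)}$, so the inequalities of Markov and Doob give $\PP(\Omega^c)\lesssim1/K$. On $\Omega$, condition \eqref{eq:cap} holds at every level $n$ with $h=h_n$.

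Fix $\xi$ and write $f=f_\xi$, $N=N_\alpha(f)$. We will use Lemma \ref{lem:step} at most $L^2$ times with $\lambda=L$, and once with $\lambda=n$ for each $n\ge L$. The estimates below thus hold on $\Omega$ outside an event of probability $O(L^2\exp(-L))$.

We first bound the variances. For $1\le n\le L$, let $g_n=b^{-\alpha n}|E_nf|^2$ and $y_l=\nu_l(g_n)$. By the definition of $N$,
\[
\|E_lg_n\|_\infty\le b^{\alpha l}N^2\qquad(0\le l\le n).
\]
For $l\le n-2$, apply the lemma at level $l$ to $g=E_{l+1}g_n\ge0$. Here $\nu_l(g)=y_l$, $\nu_{l+1}(g)=y_{l+1}$, $\nu_l(g^2)\le\|g\|_\infty y_l$ and $h_l\|g\|_\infty\le b^\alpha KN^2$. Hence
\[
y_{l+1}\le y_l+O(L)\Bigl(\sqrt{KN^2y_l}+KN^2\Bigr),
\]
which implies $\sqrt{y_{l+1}}\le\sqrt{y_l}+O(L\sqrt KN)$. Since $y_0\le N^2$, we obtain
\[
\nu_{n-1}(g_n)\lesssim L^4KN^2 .
\]

Next apply the lemma at level $n-1$ to $E_nf$. We have just shown that $h_{n-1}\nu_{n-1}(|E_nf|^2)\lesssim L^4K^2N^2$. The case $l=n$ in the definition of $N$ gives $h_{n-1}\|E_nf\|_\infty\lesssim KN$. Therefore
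\[
|\nu_n(f)-\nu_{n-1}(f)|\lesssim L^3KN\qquad(1\le n\le L).
\]
For $n\ge L$, apply the lemma to $E_{n+1}f$ with $\lambda=n$. Using only $|f|\le1$ and $\nu_n(1)\le K$, we get $|\nu_{n+1}(f)-\nu_n(f)|\lesssim nKb^{-\alpha n/2}$. As $|\nu_0(f)|\le N$, summation gives
\begin{equation}\label{eq:single}
|\widehat\mu(\xi)|\lesssim L^7N_\alpha(f_\xi)+L^4b^{-\alpha L/2}.
\end{equation}

Take an $R^{-A}$-dense subset of $B(0,R)$ with $O(R^{(A+1)d})$ points. If $C_1$ is large, then $b^{-\alpha L/2}\le R^{-A}$, and with probability $1-O(1/K)$ the event $\Omega$ occurs and \eqref{eq:single} holds at all these points. We may assume $\Phi(0)=0$, so that $\|f_\xi-f_{\xi'}\|_\infty\lesssim|\xi-\xi'|$. Since $Z\le K$ on $\Omega$ and $N_\alpha\le\|\cdot\|_\infty$, the claim follows for all $|\xi|\le R$.
\end{proof}

\section{The lower bound for curves}\label{sec:lower}

In this section we prove one half of Theorem \ref{thm:curves}.

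\begin{theorem}\label{thm:lower}
Under the assumptions of Theorem \ref{thm:curves}, almost surely on non-extinction, $\dim_F\mu$ is at least the right-hand side of \eqref{eq:main}.
\end{theorem}

We recall van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}. If $|\varphi^{(j)}|\ge\lambda$ on an interval $J$, and either $j\ge2$, or $j=1$ and $\varphi'$ is monotone, then $|\int_Je(\varphi)|\lesssim_j\lambda^{-1/j}$. We need a square-summed version. This lemma and the next are stated for all $k$, for use in Section \ref{sec:sub}.

\begin{lemma}\label{lem:vdc}
Let $M\ge2$, and let $\psi\in C^M([0,1]^k)$ be real, with second derivatives bounded by $C_0$. Suppose that $|\partial_v^j\psi|\ge c>0$ on $[0,1]^k$ for some unit vector $v$ and some $1\le j\le M$. Then
\[
N_1(e(R\psi))^2\lesssim R^{-2/M}\log R\qquad(R\ge b),
\]
with a constant depending only on $b,k,M,c,C_0$.
\end{lemma}

\begin{proof}
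Let $f=e(R\psi)$ and $\delta=b^{-n}$. We claim that, for every line $S$ parallel to $v$,
\begin{equation}\label{eq:line}
\sum_{Q\in\Q_n}\Bigl|\int_{Q\cap S}f\Bigr|^2\lesssim R^{-2/M}\log R .
\end{equation}
The nonempty intervals $J=Q\cap S$ have length $O(\delta)$, and a segment of length $\delta$ meets $O(1)$ of them. If $\delta\le1/R$, the sum is $O(\delta)=O(1/R)$. So let $\delta>1/R$, in which case there are $O(R)$ intervals. If $j=1$, integration by parts bounds each integral by $O(1/R)$, and the sum is again $O(1/R)$.

Let $j\ge2$, and let $\varphi$ be the restriction of $\psi$ to $S$. By Rolle's theorem, $S\cap[0,1]^k$ splits into $O(1)$ segments on which $\varphi'$ is monotone and does not change sign. It suffices to treat one segment, with the intervals $J$ cut accordingly. Parametrize it by the distance $t$ from the endpoint at which $|\varphi'|$ is smallest. Taking a finite difference of $\varphi'$ of order $j-1$ and step $t/(j-1)$, we see that
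\[
|\varphi'(t)|=\max_{[0,t]}|\varphi'|\gtrsim t^{j-1}.
\]
For each integer $p\ge0$, there are $O(1)$ intervals with $p\delta\le\inf J<(p+1)\delta$. If $p=0$, then $|\int_Jf|\lesssim R^{-1/j}$. If $p\ge1$, we use $\min\{x,y\}\le x^{1-1/j}y^{1/j}$ to get
\[
\Bigl|\int_Jf\Bigr|\lesssim\min\bigl\{\delta,\,R^{-1}(p\delta)^{1-j}\bigr\}\le R^{-1/j}p^{-(j-1)/j}\le R^{-1/M}p^{-1/2}.
\]
Summing the squares over $p\lesssim R$ proves \eqref{eq:line}.

Now let $P\in\Q$ have side $s\ge\delta$. The projections of $Q\in\Q_n$ and of $P$ onto $v^\perp$ have measures $O(\delta^{k-1})$ and $O(s^{k-1})$. By Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{eq:line},
\[
\langle|E_nf|^2\rangle_P=(s\delta)^{-k}\sum_{Q\in\Q_n,\,Q\subset P}\Bigl|\int_Qf\Bigr|^2\lesssim(s\delta)^{-1}R^{-2/M}\log R .\qedhere
\]
\end{proof}

Near a flat point, $\widehat\mu$ may decay faster than its expectation, so the martingale should not be started at level zero. We restart it on each cube of a Whitney decomposition. For $P\in\Q$, $x_0\in\overline P$ and $0<\rho<1$, let $\I(P,x_0,\rho)$ be the family of maximal $b$-adic cubes $I\subset P$ with $\ell(I)\le\rho\dist(x_0,I)$. These cubes partition $P\setminus\{x_0\}$ and satisfy $\ell(I)\sim\dist(x_0,I)$. There are $O(1)$ of them in each generation. The constants depend on $\rho$.

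\begin{lemma}\label{lem:whitney}
Let $\Phi$ be Lipschitz, $0<\alpha<\am$ and $\sigma,m>0$. Suppose that
\begin{equation}\label{eq:rescaled}
N_\alpha(f_\xi\circ T_I)\lesssim(\log|\xi|)^k\bigl(\ell(I)^m|\xi|\bigr)^{-\sigma}
\end{equation}
for all $I\in\I=\I(P,x_0,\rho)$ and $|\xi|\ge b$. Then, almost surely, $|\int_Pf_\xi\,d\nu|=O(|\xi|^{-\beta})$ for every $0<\beta<\min\{\sigma,\dim(\nu,x_0)/m\}$.
\end{lemma}

\begin{proof}
The cubes of $\I$ are disjoint. So the $Z_I$, $I\in\I$, are independent copies of $Z$, and they are independent of the whole family $(w(I))_{I\in\I}$. Also, $\PP(Z\ge1)>0$. Fix a rational $a>0$ and condition on all the $w(I)$. If $w(I)>\ell(I)^{ma}$ for infinitely many $I$, then almost surely infinitely many of these have $Z_I\ge1$, and hence $\dim(\nu,x_0)\le ma$. Thus, almost surely, for every rational $0<a<\dim(\nu,x_0)/m$,
\begin{equation}\label{eq:light}
w(I)\lesssim\ell(I)^{ma}\quad(I\in\I),\qquad \nu(B(x_0,r))\lesssim r^{ma}\quad(r>0),
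\end{equation}
with random constants.

Let $R=b^j$. There are $O(j)$ cubes $I\in\I$ with $\ell(I)\ge R^{-1/m}$. For each of them, apply Proposition \ref{prop:transfer} to $\nu^I$ and $\Phi\circ T_I$, with one fixed large $A\ge\sigma$. The total probability of failure is $O(j^{-2})$, which is summable. The remaining cubes lie in a ball $B(x_0,CR^{-1/m})$, and $\nu(\{x_0\})=0$. By \eqref{eq:branch} and \eqref{eq:rescaled}, almost surely, for all large $j$ and all $R/b\le|\xi|\le R$,
\[
\Bigl|\int_Pf_\xi\,d\nu\Bigr|\lesssim\nu\bigl(B(x_0,CR^{-1/m})\bigr)+j^{k+7}\sum_{I\in\I,\ \ell(I)^mR\ge1}w(I)\bigl(\ell(I)^mR\bigr)^{-\sigma}.
\]
Choose a rational $a$ with $\beta<a<\min\{\sigma,\dim(\nu,x_0)/m\}$. Replacing $\sigma$ by $a$ in the sum and using \eqref{eq:light}, we bound the right-hand side by $O(j^{k+8}R^{-a})$.
\end{proof}

Now let $k=1$ and $\Phi=\gamma$. We verify \eqref{eq:rescaled} by the rescaling of finite type curves that is standard in Fourier restriction theory.

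\begin{lemma}\label{lem:rescale}
Suppose that $m=m(t_0)<\infty$. There is $\rho=\rho(t_0)\in(0,1)$ with the following properties. First, $m(t)=d$ whenever $0<|t-t_0|\le\rho$. Second, if $t_0\in\overline P$, $\ell(P)\le\rho$ and $0<\alpha\le1$, then \eqref{eq:rescaled} holds on $\I(P,t_0,\rho)$ with $\sigma=\alpha/d$.
\end{lemma}

\begin{proof}
Let $1\le a_1<\dots<a_d=m$ be the orders $a$ at which the span of $\gamma'(t_0),\dots,\gamma^{(a)}(t_0)$ grows. In the basis $v_i=\gamma^{(a_i)}(t_0)/a_i!$, write $\gamma(t_0+u)-\gamma(t_0)=\sum_i\gamma_i(u)v_i$. Then $\gamma_i^{(a)}(0)=0$ for $a<a_i$, and $\gamma_i^{(a_i)}(0)=a_i!$. Hence, for $1\le i,j\le d$,
\[
\lim_{u\to0}u^{j-a_i}\gamma_i^{(j)}(u)=D_{ij}:=a_i(a_i-1)\cdots(a_i-j+1).
\]
This follows from Taylor's theorem if $j\le a_i$, and both sides vanish if $j>a_i$. Column operations give $\det(D_{ij})=\det(a_i^j)\ne0$.

Let $\xi\neq0$ and $0<|u|\le\rho$, and put $\zeta_i=u^{a_i}\,\xi\cdot v_i$. Then $|u|^m|\xi|\lesssim|\zeta|\lesssim|\xi|$. For $t\in[0,1]$ with $|t-t_0-u|\le\rho|u|$,
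\[
u^j\,\xi\cdot\gamma^{(j)}(t)=\sum_{i=1}^d\zeta_i\bigl(D_{ij}+o(1)\bigr)\qquad(1\le j\le d),
\]
where $o(1)\to0$ uniformly as $\rho\to0$. Fix $\rho$ small. Then these $d$ quantities are $O(|\zeta|)$, and there is an index $j$, independent of $t$, for which the modulus is $\gtrsim|\zeta|$. Since $\xi$ is arbitrary, $m(t_0+u)=d$.

Given $I\in\I(P,t_0,\rho)$, let $t_0+u$ be its endpoint nearest to $t_0$. Since $\ell(I)\sim|u|$, the function $\psi=|\zeta|^{-1}\xi\cdot\gamma\circ T_I$ satisfies the assumptions of Lemma \ref{lem:vdc} with $M=d$, uniformly in $I$ and $\xi$. That lemma, or the bound $N_1\le1$ if $|\zeta|<b$, gives
\[
N_1(f_\xi\circ T_I)^2\lesssim\bigl(\ell(I)^m|\xi|\bigr)^{-2/d}\log|\xi|\qquad(|\xi|\ge b).
\]
Now use \eqref{eq:interp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $s$ denote the right-hand side of \eqref{eq:main}. Since $m\ge d$, Lemma \ref{lem:amin} gives $s\le2\am/d$. We may therefore assume that $\am>0$.

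Call $P\in\Q$ admissible if $\overline P$ contains a point $t_P$ of finite type with $\ell(P)\le\rho(t_P)$, and fix one such point. Apply Lemmas \ref{lem:whitney} and \ref{lem:rescale} to the countably many admissible intervals, along a sequence $\alpha\uparrow\am$. Almost surely, each of them satisfies $|\int_Pf_\xi\,d\nu|=O(|\xi|^{-\beta})$ for all
\[
\beta<\min\Bigl\{\frac{\am}d,\frac{\dim(\nu,t_P)}{m(t_P)}\Bigr\},
\]
and in particular for all $\beta<s/2$.

If $\spt\nu$ contains a point of infinite type, then $s=0$ and there is nothing to prove. Otherwise, each point of $\spt\nu$ has a neighbourhood in $[0,1]$ that is covered by the closures of at most two admissible intervals. By compactness, finitely many admissible intervals carry $\nu$. Keeping only the maximal ones, we may take them to be disjoint. Summing over them gives $\dim_F\mu\ge s$.
\end{proof}

\section{The upper bound}\label{sec:upper}

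The obstruction is deterministic and of Knapp type. For planar curves with nonvanishing curvature, it appears in \cite[Section 4]{RS}.

\begin{lemma}\label{lem:upper}
Let $\eta$ be a finite measure on $[0,1]^k$, let $\Phi\colon[0,1]^k\to\R^d$ be continuous, and put $\omega=\eta\circ\Phi^{-1}$. Fix $x_0\in[0,1]^k$.
\begin{enumerate}
\item[(a)] If $|\theta\cdot(\Phi(x)-\Phi(x_0))|\lesssim|x-x_0|^m$ for some unit vector $\theta$, then $\min\{2,\dim_F\omega\}\le2\dim(\eta,x_0)/m$.
\item[(b)] If $k<d$ and $\Phi$ is a $C^2$ embedding, then $\dim_F\omega\le\dim(\eta,x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Phi(x_0)=0$. Suppose that $|\widehat\omega(\xi)|\lesssim|\xi|^{-s/2}$.

(a) If $s<2$, then Fourier inversion gives
\[
\eta(B(x_0,r^{1/m}))\lesssim\int\exp\Bigl(-\frac{\pi(\theta\cdot y)^2}{r^2}\Bigr)d\omega(y)\le r\int_\R\exp(-\pi r^2t^2)\,|\widehat\omega(t\theta)|\,dt\lesssim r^{s/2}.
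\]
Hence $\dim(\eta,x_0)\ge ms/2$.

(b) Let $\theta$ be a unit normal at $x_0$. As $\Phi$ is $C^2$ and bi-Lipschitz, $|\theta\cdot y|\le C|y|^2$ on its image. Take a smooth $\chi\ge0$ that is supported in $B(0,2)$ and equals $1$ on $B(0,1)$. For $\xi=\theta/(24Cr^2)$, we have $\operatorname{Re}e(\xi\cdot y)\ge1/2$ on $\spt\omega\cap B(0,2r)$. Therefore
\[
\tfrac12\,\omega(B(0,r))\le\Bigl|\int\chi(y/r)e(\xi\cdot y)\,d\omega(y)\Bigr|=\Bigl|\int\widehat\chi(\zeta)\,\widehat\omega(\xi-\zeta/r)\,d\zeta\Bigr| .
\]
The region $|\zeta|\le r|\xi|/2$ contributes $O(|\xi|^{-s/2})=O(r^s)$. So does its complement, because $r|\xi|\sim1/r$ and $\widehat\chi$ decays rapidly. Hence $\dim(\eta,x_0)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves} and of \eqref{eq:explicit}]
Let $t\in\spt\nu$, and let $m\le m(t)$ be a positive integer. Some unit vector is orthogonal to $\gamma'(t),\dots,\gamma^{(m-1)}(t)$, so Lemma \ref{lem:upper}(a) applies by Taylor's theorem. Take $m=m(t)$, or let $m\to\infty$ if $m(t)=\infty$. This shows that $\min\{2,\dim_F\mu\}$ is at most the right-hand side of \eqref{eq:main}. The latter is at most $2\am/d\le1$, so the minimum equals $\dim_F\mu$. Together with Theorem \ref{thm:lower}, this proves \eqref{eq:main}.

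If $\gamma$ has finite type, then $\{t:m(t)>d\}$ is finite, by Lemma \ref{lem:rescale} and compactness. So \eqref{eq:explicit} follows from Lemmas \ref{lem:amin} and \ref{lem:fixed}.
\end{proof}

\begin{remark}
The condition $\E W_i=1$ cannot be relaxed to $\sum_i\E W_i=b$. Unequal positive constant weights produce a Bernoulli measure $\nu$ with $\am>0$. It is invariant under $t\mapsto bt\bmod1$ and is not Lebesgue measure, so $\widehat\nu(lb^n)=\widehat\nu(l)\ne0$ for some integer $l\ne0$ and all $n$. Its image on the parabola $(t,t^2)$ then has Fourier dimension zero.
\end{remark}

\section{Cascades on submanifolds}\label{sec:sub}

Let $k<d$ and $\Phi\colon[0,1]^k\to\R^d$. The type $m(x)$ is now the least $m$ such that the partial derivatives of $\Phi$ at $x$ of orders $1,\dots,m$ span $\R^d$.

The density of $\nu_n$ jumps across the faces of the cubes, and these jumps contribute to the Fourier transform. The following index takes them into account. For $\theta\in S^{d-1}$, write $\psi_\theta=\theta\cdot\Phi$ and $J=J(x,\theta)=\{i:\partial_i\psi_\theta(x)\ne0\}$, and put
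\[
\kappa(x,\theta)=2|J|+\rank\bigl(\partial_i\partial_j\psi_\theta(x)\bigr)_{i,j\notin J},\qquad\kappa(\Phi)=\min_{x,\theta}\kappa(x,\theta).
\]
We say that $\Phi$ has \emph{planar slices} if, for each $u\in[0,1)$, there is a nonconstant affine function $\varphi_u$ on $\R^d$ such that $\varphi_u\circ\Phi$ vanishes on $\{x_1=u\}$ and is non-negative on $\{x_1\ge u\}$. Graphs $(x,F(x))$ have planar slices. So does the chart $(x,1)/|(x,1)|$ of the sphere.

\begin{theorem}\label{thm:general}
The following hold almost surely on non-extinction.
\begin{enumerate}
\item[(a)] If $\Phi$ is $C^M$ and $m(x)\le M$ for all $x$, then $\dim_F\mu\ge2\min\{1,\am\}/M$. Equality holds if the coordinates of $\Phi$ are all the monomials of degrees $1,\dots,M$.
\item[(b)] If $\Phi$ is a $C^{k+1}$ embedding, then $\min\{\kappa(\Phi),\am\}\le\dim_F\mu\le\am$.
\item[(c)] If the embedding in \emph{(b)} has planar slices, then $\dim_F\mu\le2$.
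\end{enumerate}
\end{theorem}

Part (b) rests on the next estimate.

\begin{lemma}\label{lem:kappa}
Let $\psi$ be real with $\|\psi\|_{C^{k+1}([0,1]^k)}\le C_0$. Let $J,H\subset\{1,\dots,k\}$ be disjoint, with $\beta=2|J|+|H|>0$. Suppose that $|\partial_i\psi|\ge c>0$ for $i\in J$, and that $\nabla_H\psi=(\partial_i\psi)_{i\in H}$ satisfies
\[
|\nabla_H\psi(x)-\nabla_H\psi(y)|\ge c|x-y|
\]
whenever $x$ and $y$ differ only in the coordinates in $H$. Then
\[
N_\beta(e(R\psi))\lesssim R^{-\beta/2}(\log R)^k\qquad(R\ge b),
\]
with a constant depending only on $b,k,c,C_0$.
\end{lemma}

\begin{proof}
Let $S\subset\{1,\dots,k\}$. Let $U$ be a cube of side $h\le R^{-1/2}$ in the variables $x_S=(x_i)_{i\in S}$, the other variables being fixed. If $\|a\|_{C^{|S|}}\lesssim1$, then for every $y\in U$,
\begin{equation}\label{eq:small}
\Bigl|\int_Ua\,e(R\psi)\,dx_S\Bigr|\lesssim h^{|S|}\prod_{i\in S}\bigl(1+Rh|\partial_i\psi(y)|\bigr)^{-1}.
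\end{equation}
To see this, write the integrand as $G(x)e(R\nabla\psi(y)\cdot x)$. As $Rh^2\le1$, the derivatives of $G$ of order $p\le|S|$ are $O(h^{-p})$ on $U$. Now integrate by parts once in each variable for which $Rh|\partial_i\psi(y)|>1$.

Write $f=e(R\psi)$, $\delta=b^{-n}$ and $\Pi_r=\prod_{i\in H}(1+|\partial_i\psi|/r)^{-1}$. If $\delta\le R^{-1/2}$, then \eqref{eq:small} with $S=\{1,\dots,k\}$ gives
\begin{equation}\label{eq:fine}
|E_nf|\lesssim(R\delta)^{-|J|}\,\Pi_{1/(R\delta)} .
\end{equation}

Suppose that $\delta>R^{-1/2}$, and let $y\in Q\in\Q_n$. Integrate by parts once in each $x_i$, $i\in J$, using $|\partial_i\psi|\ge c$. This expresses $\int_Qf$ as $R^{-|J|}$ times a sum of $O(1)$ integrals of functions $a\,e(R\psi)$ with $\|a\|_{C^{k-|J|}}\lesssim1$. Each integral is over $Q$, or over a face of $Q$ on which some of the variables in $J$ are fixed.

In such an integral, fix all the variables outside $H$ and divide the remaining cube into cubes of side $h\in[R^{-1/2}/2,R^{-1/2}]$. Averaging \eqref{eq:small} over the base point in each small cube, we get
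\[
\Bigl|\int a\,e(R\psi)\,dx_H\Bigr|\lesssim\int\prod_{i\in H}\bigl(1+R^{1/2}|\partial_i\psi|\bigr)^{-1}dx_H .
\]
The substitution $z=\nabla_H\psi$ is injective, has Jacobian $\gtrsim1$ in modulus, and takes values within $O(\delta)$ of $\nabla_H\psi(y)$. Moreover, for every $t_0\in\R$,
\[
\int_{|t-t_0|\le C\delta}\frac{dt}{1+R^{1/2}|t|}\lesssim\frac{R^{-1/2}\log R}{1+|t_0|/\delta}\,.
\]
Integration in the variables outside $H$ contributes a factor of at most $\delta^{k-|J|-|H|}$. After division by $\delta^k$, we obtain
\begin{equation}\label{eq:coarse}
|E_nf|\lesssim(\log R)^k(R\delta)^{-|J|}(R^{1/2}\delta)^{-|H|}\,\Pi_\delta .
\end{equation}

Finally, let $P\in\Q$ have side $s\ge\delta$. The same substitution shows that $\langle\Pi_r^2\rangle_P\lesssim(r/s)^{|H|}$ for all $r>0$. Thus \eqref{eq:fine} and \eqref{eq:coarse} both lead to
\[
\langle|E_nf|^2\rangle_P\lesssim(\log R)^{2k}(R\delta)^{-2|J|}(R\delta s)^{-|H|}\le(\log R)^{2k}(R\delta s)^{-\beta}.\qedhere
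\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that $0<\alpha<\am$ and that $N_\alpha(f_\xi)\lesssim|\xi|^{-s/2}(\log|\xi|)^k$ for $|\xi|\ge b$, where $s\le d$. Then Proposition \ref{prop:transfer} with $R=b^j$ and the Borel--Cantelli lemma give $\dim_F\mu\ge s$. By \eqref{eq:branch}, it is enough to have this estimate for each of the maps $\Phi\circ T_P$, $P\in\Q_{n_0}$, with $n_0$ fixed.

(a) Note that $M\ge2$, since $k<d$. For each $(x,\theta)$, there are a unit vector $v$ and $1\le j\le M$ with $\partial_v^j\psi_\theta(x)\ne0$. By compactness, if $n_0$ is large, all the functions $\psi_\theta\circ T_P$ satisfy the assumptions of Lemma \ref{lem:vdc} with common constants. By \eqref{eq:interp}, we may take $s=2\alpha/M$ for any $0<\alpha<\min\{1,\am\}$.

For the monomial map, $m\equiv M$. The projection of $\mu$ onto the coordinates $x_1,\dots,x_1^M$ is the image of a nonzero measure on $[0,1]$ under the moment curve. Such a measure has pointwise dimension at most $1$ somewhere, so Lemma \ref{lem:upper}(a) gives $\dim_F\mu\le2/M$. The same lemma, applied to $\nu$ and combined with Lemma \ref{lem:amin}, then gives $\dim_F\mu\le2\am/M$.

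(b) The upper bound follows from Lemmas \ref{lem:upper}(b) and \ref{lem:amin}. For the lower bound, assume $\kappa(\Phi)>0$ and fix $(x,\theta)$. A symmetric matrix of rank $r$ has an invertible principal submatrix of order $r$. So there is a set $H$, disjoint from $J=J(x,\theta)$, such that $2|J|+|H|=\kappa(x,\theta)$ and $(\partial_i\partial_j\psi_\theta(x))_{i,j\in H}$ is invertible. Near $(x,\theta)$, this matrix changes by less than half of its least singular value, and the derivatives indexed by $J$ stay away from zero.

By compactness, if $n_0$ is large, every $\psi_\theta\circ T_P$ satisfies the assumptions of Lemma \ref{lem:kappa}, with common constants and with some $\beta\ge\kappa(\Phi)$. By \eqref{eq:interp}, we may take $s=\alpha$ for any $0<\alpha<\min\{\kappa(\Phi),\am\}$.

(c) For cascades on cubes, this bound goes back to \cite{CLS}. We use a uniform integrability argument like the one for flat boundaries in \cite{OV}. By (b), we may assume that $\am>2$. Then $k\ge3$, and $\tau(q)>q$ for some $q>1$.

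The weights $W_i$ with $i_1=0$ generate a cascade on $[0,1]^{k-1}$. Its total mass at level $n$ is $X_n=b^n\nu_n(\{x_1<b^{-n}\})$, and its function $\tau$ is at least $\tau(q)-q>0$ at $q$. By (F2), $X_n$ is bounded in $L^q$. Put $Y_n=b^n\nu(\{x_1<b^{-n}\})$. By \eqref{eq:branch} and Minkowski's inequality conditional on $\F_n$, we have $\E Y_n^q\le\E X_n^q\,\E Z^q\lesssim1$. Since $\E Y_n=1$, it follows that $p=\PP(Y_n\not\to0)>0$.

On $\{\nu_n\ne0\}$, choose $Q\in\Q_n$ with $w(Q)>0$ for which $u=\min_{x\in Q}x_1$ is least, breaking ties by a fixed rule. This choice is $\F_n$-measurable, and $\nu$ is carried by $\{x_1\ge u\}$. Apply the previous paragraph to $\nu^Q$. With conditional probability at least $p$,
\begin{equation}\label{eq:trace}
\limsup_{r\to0}r^{-1}\nu(\{u\le x_1\le u+r\})>0 .
\end{equation}
If $\dim_F\mu>2$, then $\mu\circ\varphi_u^{-1}$ has an integrable Fourier transform, and hence a continuous density. This density vanishes on $(-\infty,0]$, so the mass of $[0,r]$ is $o(r)$. This contradicts \eqref{eq:trace}, because $0\le\varphi_u(\Phi(x))\lesssim x_1-u$ for $x_1\ge u$. Thus $\PP(\dim_F\mu\le2\mid\F_n)\ge p$ on $\{\nu_n\ne0\}$, and (F3) completes the proof.
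\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
If $J(x,\theta)$ is empty, then $\theta$ is a normal vector, and the Hessian of $\psi_\theta$ is the second fundamental form in the direction $\theta$. Hence $\kappa(\Phi)\ge2$, and everything except (ii) follows from Theorem \ref{thm:general}.

For (ii), it suffices to find a parametrization with $\kappa(\Phi)\ge k$. After a rigid motion, the hypersurface is locally the graph of a function $F$ with $F(0)=0$ and $\nabla F(0)=0$, whose Hessian at $0$ is diagonal with entries $c_1,\dots,c_k\neq0$. Put
\[
y_j(x)=x_j+\frac12\sum_{l=1}^kc_l\,l^jx_l^2,\qquad\Psi(x)=\bigl(y(x),F(y(x))\bigr).
\]
At $x=0$, the function $\theta\cdot\Psi$ has gradient $(\theta_1,\dots,\theta_k)$. Its Hessian is diagonal with entries $c_l\,p(l)$, where $p(t)=\theta_{k+1}+\sum_{j=1}^k\theta_jt^j$. The nonzero polynomial $p$ has at most $|J|+1$ terms, so by Descartes' rule of signs it has at most $|J|$ positive roots. The block of the Hessian indexed by the complement of $J$ therefore has rank at least $k-2|J|$. Thus $\kappa(0,\theta)\ge k$ for all $\theta$.

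The function $\kappa(x,\theta)$ is lower semicontinuous. Indeed, under a small perturbation neither $J$ nor the rank of a fixed block can decrease. Each index that enters $J$ adds $2$ and removes one row and one column, which lowers the rank by at most $2$. By compactness of the sphere, $\kappa(x,\theta)\ge k$ for all $\theta$ and all $x$ near $0$. We may take $\Phi(x)=\Psi(\rho(x-(\frac12,\dots,\frac12)))$ with $\rho$ small.
\end{proof}

\begin{remark}
\emph{a)} A real-analytic $\Phi$ whose image is not contained in a hyperplane has bounded type. By Theorem \ref{thm:general}(a) and Lemmas \ref{lem:amin} and \ref{lem:upper}(a), such a map satisfies $\dim_F\mu>0$ almost surely on non-extinction if and only if $\am>0$.

\emph{b)} The method also handles homogeneous flat points. Let $k\ge2$, $x_0\in[0,1]^k$ and $\Phi(x)=(x,F(x-x_0))$, where $F$ is a homogeneous polynomial of degree $m$ whose Hessian has rank at least two away from $0$. Then, almost surely on non-extinction,
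\[
\dim_F\mu=\min\{2,\ \am,\ 2\dim(\nu,x_0)/m\}.
\]
The upper bound follows from Theorem \ref{thm:general} and Lemma \ref{lem:upper}(a). For the lower bound, substitute $x=x_0+ru$ on a Whitney cube $I$, where $r=\dist(x_0,I)$. Up to a constant, the phase for $\xi=(\xi',\xi_d)$ becomes $(r\xi',r^m\xi_d)\cdot(u,F(u))$. The map $(u,F(u))$ has $\kappa\ge2$ on the compact set $1\le|u|\le2$. For small $\rho$ and $\alpha\le2$, Lemma \ref{lem:kappa} and \eqref{eq:interp} thus give \eqref{eq:rescaled} with $\sigma=\alpha/2$, and Lemma \ref{lem:whitney} applies.

\emph{c)} Formula \eqref{eq:main} does not extend to all surfaces. For the monomial map with $k\ge2$ and $\am>1$, it would give $2\am/M$ instead of the true value $2/M$. We do not have an exact formula for general degenerate submanifolds of dimension $k\ge2$, nor for general parametrizations with $\kappa(\Phi)<\am$.
\end{remark}

\end{document}
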